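\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Stability of dispersive shocks, uniformly in the viscosity]{Spectral stability of weak dispersive shocks in Gross--Pitaevskii hydrodynamics, uniformly in the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
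The one-dimensional quantum hydrodynamics system with linear viscosity is considered, with the quadratic pressure law of the Gross--Pitaevskii equation. It is proved that subsonic shock profiles are spectrally stable below an amplitude threshold which is independent of the viscosity and of the dispersion coefficient. The result therefore covers dispersion-dominated shocks, which have arbitrarily many oscillations as high as the jump itself. The proof rests on four quadratic fluxes which are exactly conserved in the absence of viscosity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns shock profiles of the quantum hydrodynamics (QHD) system
\begin{equation}\label{QHD}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\Big(\dfrac{m^2}{\rho}+\rho^\gamma\Big)_x=\mu m_{xx}+k^2\rho\Big(\dfrac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x,
\end{cases}
\end{equation}
for the density $\rho>0$ and the momentum $m$. The constants $\mu,k>0$ measure viscosity and dispersion. We take $\gamma=2$. For $\mu=0$ the system is then the Madelung form of the Gross--Pitaevskii equation, the standard model of Bose--Einstein condensates.

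Lattanzio, Marcati and Zhelyazov \cite{LMZa,LMZb} constructed monotone and oscillatory profiles of \eqref{QHD} and showed that subsonic end states give a stable essential spectrum. Their computations led to the conjecture that the profiles are spectrally stable. Folino, Plaza and Zhelyazov \cite{FPZ} proved this for fixed $\mu,k$ and sufficiently small amplitude, under a restriction on the speed, and left oscillatory profiles as an open problem. Their argument requires a monotone profile. So do the later results for nonlinear viscosity \cite{FPZ2} and for Korteweg fluids \cite{EKK,FLP,HKKL}.

Monotonicity is a severe restriction when the viscosity is small. A weak shock with speed $s$ and end densities $P^->P^+$ has a shape determined by
\[
\omega^2\approx\frac{2s^2\mu^2}{3k^2(P^--P^+)},
\]
and it oscillates when $\omega$ is below a value close to $2$. Hence the amplitude threshold in \cite{FPZ} is $O(\mu^2/k^2)$. If the end states are fixed and $\mu\to0$, the profile becomes a long wave train which passes from linear waves to dark solitons. The number of its oscillations with height comparable to the jump is of order $1/\omega$.

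Small values of $\omega$ are difficult already for the scalar model of weak shocks, the KdV--Burgers equation. Its fronts were proved stable for $\omega^{-2}\le1/4$ by Pego \cite{Pe}, for $\omega^{-2}\in[0.2533,3.9]$ with computer assistance by Barker \emph{et al.} \cite{BBHY}, and for $1/4<\omega^{-2}<5/2$ by Chen \emph{et al.} \cite{CEKS,CES}. These are nonlinear results, but numerical evidence indicates that the criterion of \cite{BBHY} fails beyond $\omega^{-2}\approx4.1$. For fluxes of high degree, fronts do lose stability as the viscosity decreases \cite{PSW}.

Our purpose is to remove every relation between amplitude, viscosity and dispersion. Theorem \ref{main} states that \emph{there is a threshold for $P^-/P^+$, depending only on the ratio of $s$ to the sound speed, below which a subsonic shock is spectrally stable for all $\mu>0$ and all $k>0$.} All values $0<\omega<\infty$ are covered, and so is the whole subsonic range of speeds. We do not treat large density ratios or other values of $\gamma$.

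A direct perturbation from the scalar model could not give such a statement, because small errors accumulate over the length $1/\omega$ of the wave train. We work instead with four quadratic fluxes of the adjoint spectral problem whose derivatives carry a factor $\mu$. Their existence reflects the integrability of the Gross--Pitaevskii equation. Higher conserved quantities were used to prove the stability of its periodic waves in \cite{BDN,GP}, and we borrow that idea. Here the fluxes are combined with slowly varying weights to exclude imaginary eigenvalues. Continuation in $\mu$ then leads to the monotone regime, where we adapt the energy estimate of \cite{Hu,FPZ}.

Section \ref{sec:structure} contains the estimates on the profiles. Section \ref{sec:spectral} sets up the spectral problem and introduces the fluxes. The energy estimates and the main theorem are in Section \ref{sec:energy}, which is followed by a short discussion.

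\subsection*{On notation}
For complex numbers we write $a\cdot b=\Re(a\bar b)$. If $\lambda$ is imaginary, then $\lambda a\cdot b=-a\cdot\lambda b$ and $\lambda a\cdot a=0$. Integrals without limits are over $\R$, and $\|\cdot\|$ is the $L^2$ norm. The normalized speed ranges in a fixed compact subset of $(0,2)$. Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on this set unless stated otherwise. The amplitude $\e$ is always small, and $o(1)$ tends to zero with $\e$, uniformly in all other parameters.

\section{Structure of weak dispersive shocks}\label{sec:structure}

Consider a Lax $2$-shock with speed $s>0$ and end densities $P^->P^+$. We reflect $x$ and $m$. We then take $P^+$, $c_s=\sqrt{2P^+}$ and $k/(\sqrt2c_s)$ as units of density, velocity and length. The momentum equation becomes
\[
m_t+\Big(\frac{m^2}\rho+\frac{\rho^2}2\Big)_x=\nu m_{xx}+\big(\rho(\log\rho)_{xx}\big)_x,\qquad \nu=\frac{\sqrt2\,\mu}k .
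\]
The shock now moves to the left, with normalized speed again called $s$. It joins $\rho_-=1$ to $\rho_+=e^{2\e}$, which defines $\e$. From now on $x$ is the coordinate moving with the shock and $\rho(x)$ is the profile. Then $m+s\rho=A>0$, where
\[
A^2=\tfrac12\rho_+(1+\rho_+)=1+3\e+O(\e^2).
\]
Set $\Pi=A^2+\frac12$, $v=A/\rho$ and $y=\rho_x/\rho$. The profile equation is
\begin{equation}\label{prof}
y_x=\Phi+\nu sy,\qquad \Phi=v^2+\frac\rho2-\frac\Pi\rho=\frac{(\rho-1)(\rho-\rho_+)(\rho+1+\rho_+)}{2\rho^2}.
\end{equation}
The fluid velocity is $v-s=1-s+O(\e)$, so $0<s<2$ is the subsonic range for weak shocks.

Introduce
\[
\delta=\sqrt{3\e},\quad \xi=\delta x,\quad \omega=\frac{\nu s}\delta,\quad \rho=e^{-\e\psi},\quad \phi=\psi+1,\quad u=\psi+2,
\]
and let primes denote $\xi$-derivatives. Equation \eqref{prof} reads
\begin{equation}\label{psi}
\psi''=\omega\psi'-U_\psi(\psi),\qquad U_\psi=\tfrac12\Lambda\psi u,\qquad U(0)=0,
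\end{equation}
where $\Lambda=\Lambda(\psi)=1+O(\e)$ in $C^2([-3,2])$. Thus $U=(1+O(\e))\psi^2(3+\psi)/6$ on $[-2,2]$. As in \cite{BS}, we use the energy
\[
h=\tfrac12(\psi')^2+U(\psi),\qquad h'=\omega(\psi')^2 .
\]
Let $h_\infty=U(-2)=\frac23+O(\e)$. One branch of the stable manifold of the saddle $\psi=-2$ lies inside the loop $h=h_\infty$. By LaSalle's principle it tends to $\psi=0$ as $\xi\to-\infty$. Any connection must lie inside this loop. Hence the profile exists for every $\omega>0$ and is unique up to translation. It converges exponentially at both ends, and
\[
-2<\psi<1+O(\e),\qquad 0<h<h_\infty,\qquad \omega\int(\psi')^2\,d\xi=h_\infty .
\]

\subsection{Monotone profiles}

\begin{lemma}\label{lem:mono}
If $\omega\ge3$, then $0<\rho_x\lesssim\e^2/\nu$ and $|\rho_{xx}|\lesssim(\e/\nu)\rho_x$.
\end{lemma}

\begin{proof}
The ratio $\varrho=\psi''/\psi'$ solves $\varrho'=\omega\varrho-\varrho^2-U_{\psi\psi}$, and $|U_{\psi\psi}|<9/4$. The interval $|\varrho|\le9/(2\omega)$ is therefore invariant as $\xi$ decreases. It contains $\varrho(+\infty)$ in its interior. So $\psi'$ never vanishes and $|\psi''|\le9|\psi'|/(2\omega)$. Integration gives $|\psi'|\le9/\omega$, and the lemma follows on returning to $x$.
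\end{proof}

\subsection{The last crest}

For the rest of this section let $\omega\le3$. Let $\xi_0$ be the largest zero of $\psi'$, with $\xi_0=-\infty$ if there is none. Splitting the profile at this point is also a feature of \cite{CEKS,CES}. Put $r=\psi'/u$. Then $r^2\le2(h_\infty-U)/u^2\le C$, and \eqref{psi} gives
\begin{equation}\label{ric}
r'=\omega r-r^2-\tfrac12\Lambda\psi,\qquad r^2=\tfrac14\Lambda\psi^2+(\partial_\xi-\omega)\big(\tfrac12\psi r\big).
\end{equation}

\begin{lemma}\label{lem:crest}
On $(\xi_0,\infty)$ we have $r<0$ and $r'<0$. If $\xi_0$ is finite, then $\psi(\xi_0)>0$ and $h(\xi_0)=h_\infty e^{-\pi\ell}$ with $\ell\ge(1-C\e)\omega$.
\end{lemma}

\begin{proof}
Since $\psi\to-2$ from above, $r<0$ on $(\xi_0,\infty)$. There $r''=(\omega-2r)r'-\frac12(\Lambda\psi)'$, and the last term is positive. If $r'\ge0$ at some point, then $r'$ is positive and increasing afterwards. This is impossible because $r$ is bounded.

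Let $\xi_0$ be finite. Then $\psi''(\xi_0)<0$, so $\psi(\xi_0)>0$. On $(\xi_0,\infty)$ write
\[
\chi:=\operatorname{sgn}(\psi)\sqrt{2U}=\sqrt{2h}\cos\vartheta,\qquad \psi'=-\sqrt{2h}\sin\vartheta .
\]
The angle $\vartheta$ goes from $0$ to $\pi$, and
\[
\vartheta'=\chi_\psi+\omega\sin\vartheta\cos\vartheta,\qquad(\log h)'=2\omega\sin^2\vartheta .
\]
For $\Lambda=1$ we have $\chi_\psi=(1+\psi/2)(1+\psi/3)^{-1/2}\le1+\psi/3\le1+\chi/3$. Let $c$ be the value of $\sqrt{2h}/3$ at the zero of $\psi$ in $(\xi_0,\infty)$. Since $h$ increases, $\chi/3\le c\cos\vartheta$. Hence
\[
\vartheta'\le\Theta(\vartheta):=(1+C\e)(1+c\cos\vartheta)+\omega\sin\vartheta\cos\vartheta .
\]
By comparison, $\vartheta$ cannot pass a point where $\Theta\le0$. So $\Theta>0$ on $(0,\pi)$, and the Cauchy--Schwarz inequality gives
\[
\frac{\pi\ell}{2\omega}=\int_{\xi_0}^\infty\sin^2\vartheta\,d\xi\ge\int_0^\pi\frac{\sin^2\vartheta}{\Theta}\,d\vartheta\ge\frac{(\pi/2)^2}{\int_0^\pi\Theta\sin^2\vartheta\,d\vartheta}=\frac{\pi}{2(1+C\e)}.\qedhere
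\]
\end{proof}

\subsection{A weight adapted to the wave train}

Assume that $\xi_0$ is finite. For bounded $F$ define the average
\[
\av F(\xi)=\omega\int_\xi^\infty e^{-\omega(\zeta-\xi)}F(\zeta)\,d\zeta .
\]
It satisfies $\av F'=\omega\av F-\omega F$ and $\av{F'-\omega F}=-\omega F$. Set
\begin{equation}\label{kappa}
q=\begin{cases}2r^2,&\xi\le\xi_0,\\ \Lambda\psi r^2,&\xi\ge\xi_0,\end{cases}
\qquad\kappa=\tfrac12\av q,\qquad I(\xi)=\omega\int_{-\infty}^\xi r^2 .
\end{equation}
The positive part of $\kappa$ will be the unfavorable term in the energy estimate. The next lemma confines it to the far tail of the wave train.

\begin{lemma}\label{lem:weight}
We have $I(\xi_0)+\omega\int|q-2\kappa|\le C$, and $q\ge2\kappa$ on $[\xi_0,\infty)$. There is $\xi_1\in[-\infty,\xi_0)$ such that $\kappa>0$ on $(-\infty,\xi_1)$, $\kappa<0$ on $(\xi_1,\xi_0]$, and
\begin{equation}\label{Ibound}
I(\xi_1)\le0.045+o(1).
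\end{equation}
\end{lemma}

\begin{proof}
Let $H=\frac14\av{\Lambda\psi^2}$ and $\tilde I=\frac\omega4\int_{-\infty}^\xi\Lambda\psi^2$. Since $\int_{-\infty}^\xi\psi r=\psi-2\log(u/2)\ge0$, \eqref{ric} implies
\begin{equation}\label{conv}
\av{r^2}=H-\tfrac12\omega\psi r,\qquad I\le\tilde I+\tfrac12\omega\psi r .
\end{equation}
In particular $H_0:=H(\xi_0)=\av{r^2}(\xi_0)$.

\emph{Step 1: signs.} On $(\xi_0,\infty)$ we have $(\partial_\xi-\omega)r^3=2\omega r^3-3r^4-\frac32q$. Averaging at $\xi_0$ and using Jensen's inequality, we get
\[
\kappa(\xi_0)\le-\av{r^4}(\xi_0)\le-H_0^2 .
\]
On the part of $[\xi_0,\infty)$ where $\psi\ge0$, we have $q\ge0$ and $e^{-\omega\xi}\kappa$ decreases, so $q\ge0>2\kappa$. On the remaining part $q$ decreases, so $q\ge\av q=2\kappa$. On $(-\infty,\xi_0)$ the function $e^{-\omega\xi}\kappa$ is strictly decreasing, which defines $\xi_1$. On that half-line
\begin{equation}\label{kleft}
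\kappa=\av{r^2}-H_1e^{\omega(\xi-\xi_0)},\qquad H_1:=H_0-\kappa(\xi_0)\ge(1+H_0)H_0 .
\end{equation}

In the remaining steps we omit factors $1+O(\e)$, which come from $\Lambda$ and from Lemma \ref{lem:crest}. They account for the term $o(1)$ in \eqref{Ibound}.

\emph{Step 2: a second monotone quantity.} The function $L=\frac12(\psi'-\omega\psi)^2+U$ satisfies $L'=\frac12\omega\Lambda\psi^2u=2u\tilde I'$. Moreover $L(\xi_0)\le(1+\ell^2)e^{-\pi\ell}h_\infty<h_\infty$. For $\xi\le\xi_0$ define $a(\xi)\in(0,2)$ by $U(-a)=L$, that is, $a^2(3-a)=6L$. Then $u\ge2-a$ and $L'=\frac12a(2-a)a'$. Therefore
\begin{equation}\label{Ia}
\tilde I'\le\tfrac14aa',\qquad\tilde I\le\tfrac18a^2 .
\end{equation}
This bounds $I(\xi_0)$, and then $\omega\int_{-\infty}^{\xi_0}|\kappa|$ by Fubini's theorem. On $(\xi_0,\infty)$ we have $\omega(q-2\kappa)=-\av{q'}$, and $q$ has bounded variation by Lemma \ref{lem:crest}. The first assertion follows.

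\emph{Step 3: a Gronwall inequality.} We may assume that $\xi_1$ is finite. By \eqref{conv} and \eqref{kleft},
\[
I+\kappa\le\tilde I+H-H_1e^{\omega(\xi-\xi_0)}\qquad(\xi\le\xi_0).
\]
The right side has derivative $\omega(H-H_1e^{\omega(\xi-\xi_0)})$. It vanishes at $-\infty$, is positive at $\xi_1$ and is decreasing at $\xi_0$. So it is largest at a point $\xi_2<\xi_0$ where $H=H_1e^{\omega(\xi-\xi_0)}$. Writing $a_j=a(\xi_j)$, we obtain $I(\xi_1)\le\tilde I(\xi_2)\le a_2^2/8$. It remains to show that $a_2\le0.6$.

Let $a_*(\ell)\in(0,2]$ solve $a_*^2(3-a_*)=4(1+\ell^2)e^{-\pi\ell}$. It decreases with $\ell$, and $a_2\le a_0\le a_*(\ell)$. Since $a_*(0.6)<0.6$, we may assume $\ell\le0.6$.

The function $S=L+\frac12\omega\psi(\psi'-\omega\psi)$ satisfies
\[
S'-\omega S=\omega\big(\tfrac12\psi U_\psi-U\big)=\tfrac1{12}\omega\psi^3 .
\]
As $\psi>-2$, it follows that $S=-\frac1{12}\av{\psi^3}\le\frac23H$. At $\xi_0$ we have $S=h$, so $H_0\ge e^{-\pi\ell}$. From $U\ge\psi^2/6$ we also get $S\ge(1-\frac{\sqrt3}2\ell)L$. Hence \eqref{Ia} gives
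\[
\log(1+e^{-\pi\ell})\le\log\frac{H_1}{H_0}=\int_{\xi_2}^{\xi_0}\frac{\tilde I'}H\,d\xi\le\frac3{3-2.6\,\ell}\int_{a_2}^{a_0}\frac{da}{a(3-a)} .
\]
Consequently
\begin{equation}\label{a2}
\frac3{a_2}-1\ge\Big(\frac3{a_*}-1\Big)(1+e^{-\pi\ell})^{3-2.6\ell}.
\end{equation}

\emph{Step 4: the right side of \eqref{a2} is at least $4$.} We use
\[
\frac3{a_*}-1=\frac{(3-a_*)^{3/2}e^{\pi\ell/2}}{2\sqrt{1+\ell^2}},\qquad 1+e^{-\pi\ell}=2e^{-\pi\ell/2}\cosh\frac{\pi\ell}2,
\]
and $\log\cosh(\pi\ell/2)\ge1.08\,\ell^2$ for $\ell\le0.6$. It then suffices to prove
\begin{equation}\label{num}
\tfrac32\log(3-a_*)\ge4.95\,\ell-6.8\,\ell^2+2.81\,\ell^3 .
\end{equation}
For $\ell\le0.1$, concavity gives $1-(1+\ell^2)e^{-\pi\ell}\ge2.6\,\ell$. Hence $3(2-a_*)^2\ge4-a_*^2(3-a_*)\ge10.4\,\ell$. Thus $2-a_*\ge5\ell$, and the left side of \eqref{num} is at least $5\ell$. For larger $\ell$ we evaluate $a_*$ at the left endpoint of each interval below:
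\[
\begin{array}{l|cccc}
\ell&[0.1,0.2]&[0.2,0.3]&[0.3,0.4]&[0.4,0.6]\\ \hline
a_*\le&1.34&1.08&0.91&0.78\\
\text{left side}\ge&0.76&0.97&1.10&1.19\\
\text{right side}\le&0.75&0.95&1.08&1.14
\end{array}
\]
This proves \eqref{num}, and so $a_2\le0.6$.
\end{proof}

\begin{corollary}\label{cor:tail}
On $(-\infty,\xi_1)$ the following bounds hold, up to terms $o(1)$:
\begin{gather*}
-0.9\le\psi\le0.68,\qquad I(\xi_1)-I\le0.045-0.16\,h,\\
\omega r^2\le0.047,\qquad\omega^2r^2\le0.022,\qquad\omega^2\kappa\le0.022 .
\end{gather*}
\end{corollary}

\begin{proof}
Since $I'=h'/u^2$ and $u\le2+\sqrt{2h}$, we have $I\ge F(h):=\int_0^h(2+\sqrt{2t})^{-2}dt$. The ratio $F(h)/h$ decreases, and $F(9/32)=\log\frac{11}8-\frac3{11}>0.0457$. By \eqref{Ibound}, $h\le9/32$ and $I\ge0.16\,h$. The first line follows.

By the arithmetic--geometric mean inequality,
\[
\frac{2(9/32-U)}{u^2}=1-\frac u3-\frac{37}{48u^2}\le1-\Big(\frac{37}{64}\Big)^{1/3}<0.6\cdot\frac9{32}.
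\]
As $U\ge0$, this gives $r^2=2(h-U)/u^2\le0.6\,h\le0.4\,e^{-\pi\omega}$. Maximizing over $\omega$ yields the bounds on $r$. Finally, $\kappa(\xi)=\omega\int_\xi^{\xi_1}e^{-\omega(\zeta-\xi)}r^2\,d\zeta\le0.4\,e^{-\pi\omega}$.
\end{proof}

\section{The spectral stability problem}\label{sec:spectral}

Let $\tilde\rho$ and $\tilde\jmath$ be the perturbations of $\rho$ and $m+s\rho$, and put
\[
V=\rho\Phi_\rho=\frac\rho2+\frac\Pi\rho-2v^2=-\delta^2U_{\psi\psi}.
\]
With $\sigma=\tilde\rho/\rho$, the eigenvalue problem for the linearized operator $\cL$ is
\begin{equation}\label{eig}
\lambda\tilde\rho=-\tilde\jmath_x,\qquad
\lambda\tilde\jmath=-\big(2v\tilde\jmath-\nu\tilde\jmath_x+\rho(V\sigma+\nu s\sigma_x-\sigma_{xx})\big)_x .
\end{equation}
As in \cite{FPZ}, $\cL$ acts in $L^2\times L^2$ on $H^3\times H^2$, and its spectrum is divided into essential spectrum and eigenvalues.

\begin{definition}
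The profile is \emph{spectrally stable} if $\cL$ has no spectrum in $\Omega=\{\Re\lambda\ge0\}\setminus\{0\}$.
\end{definition}

\subsection{The essential spectrum and the integrated system}

For subsonic end states, the dispersion curves and the essential spectrum do not meet $\Omega$ \cite[Lemma 3]{LMZa}. For $\lambda\in\Omega$ the limits of \eqref{eig} at $\pm\infty$ are thus hyperbolic, with two decaying modes each. We use the following standard consequences \cite{KP}. The eigenvalues in $\Omega$ are the zeros of an Evans function, which is analytic in $\lambda$ and continuous in $\nu$. At an eigenvalue, both \eqref{eig} and its transpose have nontrivial solutions which decay exponentially with all their derivatives.

Following Goodman \cite{Go}, write an eigenfunction as $\tilde\rho=R_x$, $\tilde\jmath=(M+sR)_x$. For $\lambda\in\Omega$ the primitives can be chosen to decay exponentially, and
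\begin{equation}\label{integ}
\begin{aligned}
&\lambda R+sR_x+M_x=0,\\
&\lambda M+f_2M_x+f_1R_x-R_{xxx}+2yR_{xx}-y^2R_x=\nu M_{xx},
\end{aligned}
\end{equation}
where $f_1=\rho-(v-s)^2\ge c>0$ and $f_2=2v-s$.

\begin{lemma}\label{lem:annulus}
Fix $\e$ and $s$, and let $\nu$ range in a compact subset of $(0,\infty)$. Then the eigenvalues in $\Omega$ stay away from $0$ and from $\infty$.
\end{lemma}

\begin{proof}
Here constants may depend on all the data. The function $N=M+sR$ satisfies $\lambda R=-N_x$ and
\[
\lambda^2N-\nu\lambda N_{xx}+N_{xxxx}=O(|\lambda N_x|+|N_{xx}|+|N_{xxx}|).
\]
For $\Re\lambda\ge0$ and real $\zeta$ we have $|\lambda^2+\nu\lambda\zeta^2+\zeta^4|\ge c(|\lambda|+\zeta^2)^2$. Plancherel's theorem therefore excludes large $|\lambda|$.

For small $\lambda$, each limit of \eqref{integ} has two fast modes, which continue those of the profile equation. It also has two slow modes with exponents $-\lambda/(v\pm\sqrt\rho)+O(\lambda^2)$, on which $(R,N)$ is parallel to $(1,v\pm\sqrt\rho)+O(\lambda)$. At $-\infty$ we have $v>\sqrt\rho$, and the decaying modes are the two fast ones. At $+\infty$ they are one fast mode and the slow mode with speed $v+\sqrt\rho$. By the gap and conjugation lemmas \cite{GZ,MZ}, the corresponding spaces of solutions extend continuously in $(\lambda,\nu)$ to $\lambda=0$.

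If eigenvalues in $\Omega$ accumulated at $0$, these spaces would share a nontrivial solution at $\lambda=0$. Its component $N$ is constant, hence zero. Then $R_x$ is a decaying solution of the linearized profile equation, so $R=c(\rho-1)$. But the limit $(c(\rho_+-1),0)$ of $(R,N)$ must be a multiple of $(1,v+\sqrt\rho)|_{+\infty}$. Thus $c=0$, a contradiction.
\end{proof}

\subsection{The transposed system and its fluxes}

Let $\lambda\ne0$ be an imaginary eigenvalue. Let $(\alpha,\beta)$ be a decaying solution of the transpose of \eqref{eig}. With $g=\rho\beta_x$ and $p=g_x$, it satisfies
\begin{equation}\label{adj}
\alpha_x=\lambda\beta-2vg/\rho-\nu\beta_{xx},\qquad p_x=Vg-\lambda\rho\alpha-\nu sp .
\end{equation}
Define $Z=(yp-\Phi g)/\lambda$ and $T=(p/\lambda)\cdot g$. Equations \eqref{prof} and \eqref{adj} give
\begin{equation}\label{ZT}
Z_x=-\rho y\alpha,\quad T_x=-\rho\,\alpha\cdot g-\nu sT,\quad g\cdot Z=yT,\quad p\cdot Z=\Phi T .
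\end{equation}
We also need the Bernoulli function and its deviation from the value at $-\infty$:
\[
B=\frac\rho2+\frac\Pi\rho-\frac{v^2+y^2}2,\qquad b=B-1-\frac{A^2}2=-3\e^3h,\qquad b_x=-\nu sy^2 .
\]
The four fluxes are
\begin{align*}
Q_1&=\beta\cdot Z+T/\rho+\rho\,\alpha\cdot\beta+A|\beta|^2,\\
Q_2&=\alpha\cdot Z-vT/\rho+\rho|\alpha|^2+3A\,\alpha\cdot\beta+2\Pi|\beta|^2-2\beta\cdot p+|g|^2/\rho+y\,\beta\cdot g,\\
Q_3&=(1-1/\rho)T-\beta\cdot Z+2(\alpha+v\beta)\cdot p-2\lambda\beta\cdot g+2vy\,\beta\cdot g+v|g|^2/\rho\\
&\quad-A|\alpha|^2-(2\Pi+\rho)\,\alpha\cdot\beta-A(2B+1)|\beta|^2,\\
Q_4&=\tfrac12|Z+(\rho-1)\alpha|^2+A(1-1/\rho)^2T+4\lambda\alpha\cdot g+2|p|^2/\rho+c_0|g|^2\\
&\quad+2(A-v)(\alpha\cdot p-\lambda\beta\cdot g)-2vy\,\alpha\cdot g+2\rho|\lambda\beta|^2-2\rho y\,\lambda\beta\cdot\alpha\\
&\quad+2y\,g\cdot p/\rho+c_1y\,\beta\cdot g+c_2\,\beta\cdot p+b\,(4A\,\alpha\cdot\beta+|\beta|^2),
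\end{align*}
where
\begin{gather*}
c_0=\frac{4A^2+1}{2\rho^2}-\frac1\rho-\frac32=(6+4\psi)\e+O(\e^2),\qquad c_1=2Av-\rho-1=O(\e),\\
c_2=2\rho+2+2Av-4B=\frac2\rho(\rho-1)(\rho-A^2)-4b=O(\e^2).
\end{gather*}

\begin{lemma}\label{lem:flux}
Regard each $Q=Q_j$ as a function of the independent variables $\rho,y,\alpha,\beta,g,p,Z,T$. Then
\begin{equation}\label{flux}
Q_x=-\nu\big[\beta_{xx}\cdot\nabla_\alpha Q+s\,(p\cdot\nabla_pQ+T\partial_TQ-y\,\partial_yQ)\big].
\end{equation}
\end{lemma}

\begin{proof}
The right side collects the terms with $\nu$ in \eqref{prof}, \eqref{adj} and \eqref{ZT}. So we must show that $Q$ is annihilated by the derivation
\begin{gather*}
\rho\mapsto\rho y,\quad y\mapsto\Phi,\quad\alpha\mapsto\lambda\beta-2vg/\rho,\quad\beta\mapsto g/\rho,\\
g\mapsto p,\quad p\mapsto Vg-\lambda\rho\alpha,\quad Z\mapsto-\rho y\alpha,\quad T\mapsto-\rho\,\alpha\cdot g,
\end{gather*}
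under which $v\mapsto-vy$ and $B\mapsto0$. We apply it, and substitute $g\cdot Z=yT$ and $\lambda\beta\cdot Z=\Phi\,\beta\cdot g-y\,\beta\cdot p$. All terms cancel directly, except those with the following coefficients:
\[
\begin{array}{lll}
Q_2:&\beta\cdot g&2\Phi-2V-6v^2+4\Pi/\rho,\\[2pt]
Q_3:&\alpha\cdot g&2V+4v^2-\rho-2\Pi/\rho,\\
&\beta\cdot g&2v(V+\Phi-y^2-2B+2\Pi/\rho),\\[2pt]
Q_4:&\beta\cdot p&y(1+\rho-2Av+c_1),\\
&\lambda\beta\cdot\alpha&(\rho-1)^2-2\rho(\Phi+y^2)+\rho c_2,\\
&|g|^2&y\big(1-(4A^2+1)/\rho+4v^2+2V+c_1\big)/\rho,\\
&g\cdot p&\big(4V+2\rho c_0-4v(A-v)+2\Phi-2y^2+c_2\big)/\rho,\\
&\alpha\cdot g&2AV-v(\rho-1)^2(1+2/\rho)-2v(V+\Phi-y^2)+4vb,\\
&\beta\cdot g&(\rho-1+c_1)\Phi-(2Av+\rho)y^2+c_2V+(2/\rho-8v^2)b .
\end{array}
\]
Each of these vanishes on inserting the definitions, $2\Pi=2A^2+1$, and the relation $y^2=(\rho-1)^2(\rho-A^2)/\rho^2-2b$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

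We treat three regimes. If $\omega\ge3$ we exclude all eigenvalues in $\Omega$. If $\omega\le3$ we exclude imaginary eigenvalues, first for $|\lambda|\gg\delta^3$ and then for $|\lambda|\lesssim\delta^3$.

\subsection{Large viscosity}

\begin{lemma}\label{lem:visc}
If $\e$ is small and $\omega\ge3$, there are no eigenvalues in $\Omega$.
\end{lemma}

\begin{proof}
As in \cite{Hu,FPZ}, pair the second equation in \eqref{integ} with $M/f_1$. The first equation gives
\[
\int R_x\cdot M=\Re\lambda\,\|R\|^2,\qquad-R_x\cdot M_{xx}=\Re\lambda\,|R_x|^2+sR_x\cdot R_{xx}.
\]
After integration by parts, the terms $f_2M_x$ and $\nu M_{xx}$ contribute $|M|^2$ with the coefficient
\[
-\frac12\Big(\frac{f_2}{f_1}+\nu\Big(\frac1{f_1}\Big)_x\Big)_x=\Big(\frac{3(2-s)}{2f_1^2}+O(\e)\Big)\rho_x ,
\]
by Lemma \ref{lem:mono}. That lemma also gives $|\rho_{xx}|+\rho_x^2\lesssim\rho_x$. Dropping the nonnegative multiples of $\Re\lambda$, we find
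\[
\int\rho_x|M|^2+\nu\|M_x\|^2\lesssim\int\rho_x|R_x|\big(|R_x|+|M_x|+|M|\big).
\]
Hence $\nu\|M_x\|^2\lesssim(\e^2/\nu)(\|R_x\|^2+\|M_x\|^2)$.

Now pair the same equation with $R_x$. We have $\int M_{xx}\cdot R_x=-\Re\lambda\,\|R_x\|^2\le0$, and
\[
\Big|\int\lambda M\cdot R_x\Big|\le\|M_x\|\,\|\lambda R\|\le\|M_x\|(s\|R_x\|+\|M_x\|).
\]
Since $y_x+y^2$ is small, it follows that $\|R_x\|\lesssim\|M_x\|$. As $\e^2/\nu^2\lesssim\e$, we conclude that $M=R=0$.
\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{lem:high}
There is $\tau_0\ge1$ such that, if $\e$ is small and $\omega\le3$, no imaginary eigenvalue satisfies $|\lambda|\ge\tau_0\delta^3$.
\end{lemma}

\begin{proof}
Let $n=|\lambda|^{1/3}\ge\delta$ and $D^2=\|\alpha_x\|^2+\|\beta_x\|^2+\|\beta_{xx}\|^2$. Note that $\nu\lesssim\delta$, $|V|\lesssim\delta^2$, $|y|\lesssim\delta^3$ and $|\Phi|\lesssim\delta^4$. Write $\|p_x\|=Xn^2D$. By interpolation and \eqref{adj},
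\[
\|p\|\lesssim X^{1/2}nD,\qquad\|\lambda\alpha\|\lesssim(1+X)n^2D .
\]
Pairing the second equation in \eqref{adj} with $p_x$ gives $\|p_x\|^2=\int Vg\cdot p_x+\lambda(\rho\alpha)_x\cdot p$. Thus $X^2\lesssim X^{1/2}+X^{3/2}$, and $X\lesssim1$. Consequently
\begin{equation}\label{hf}
\|\alpha\|\lesssim D/n,\qquad\|Z\|\lesssim\delta D,\qquad\int|T|\lesssim D^2/n^2 .
\end{equation}
Integration of $(bQ_1)_x$ yields
\[
s\int y^2Q_1=\int b\rho|\beta_x|^2+(b\rho)_x\,\beta\cdot\beta_x-sbT/\rho .
\]
Here $b=O(\e^3)$ and $(b\rho)_x=O(\e|y|)$. Using \eqref{hf} and the term $A|\beta|^2$ in $Q_1$, we get $\|y\beta\|\lesssim\e D$.

Next we integrate \eqref{flux} for $Q_3$. After integration by parts,
\begin{multline*}
0=\int2\beta_{xx}\cdot p+2(A-s\rho)\,\alpha_x\cdot\beta_x+(2\Pi+\rho-2As)|\beta_x|^2\\
+\rho y\,\beta\cdot\beta_x+s(1-1/\rho)T-2Asy^2|\beta|^2 .
\end{multline*}
The identity $\int\lambda\beta\cdot\alpha_x=\int\beta_x\cdot\lambda\alpha$ and \eqref{adj} also give
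\[
\int|\alpha_x|^2+2\alpha_x\cdot\beta_x-|\beta_{xx}|^2=O(\delta)D^2 .
\]
Adding the last two relations, we obtain
\[
\int|\beta_{xx}|^2+|\alpha_x|^2+2(2-s)\big(\alpha_x\cdot\beta_x+|\beta_x|^2\big)\lesssim\Big(\delta+\frac{\delta^2}{n^2}\Big)D^2 .
\]
The form on the left is positive definite because $0<s<2$. So $D=0$ if $\delta$ and $\delta/n$ are small.
\end{proof}

\subsection{Bounded frequencies}

Suppose that $\omega\le3$ and that $\lambda$ is an imaginary eigenvalue with $0<|\lambda|\le\tau_0\delta^3$. We pass to the variable $\xi$, also in integrals and norms, and make the replacement
\[
(\lambda,\ g,\ p,\ Z,\ T)\longrightarrow\big(-\tfrac12\delta^3\lambda,\ -\tfrac12\delta g,\ -\tfrac12\delta^2p,\ -\e Z,\ -\tfrac12T\big).
\]
Now $|\lambda|\le2\tau_0$. Put $z=\rho\alpha$ and $\theta=z+2A\beta$. Equations \eqref{adj} and \eqref{ZT} become
\begin{equation}\label{sc}
\begin{gathered}
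z'=vg+\theta',\qquad g'=p,\qquad p'=-\omega p-U_{\psi\psi}g-\lambda z,\\
Z'=-\psi'z,\quad T'=-\omega T-z\cdot g,\quad g\cdot Z=\psi'T,\quad p\cdot Z=-U_\psi T,
\end{gathered}
\end{equation}
together with $\beta'=-g/(2\rho)$ and
\begin{equation}\label{theta}
\theta'=-\e\big(\psi'z+\tfrac32\lambda\rho\beta+3\omega\rho\beta''/s\big).
\end{equation}
The variable $\theta$ describes the acoustic wave which crosses the shock.

Set $\eta=z+Z/u$. From \eqref{ric} and \eqref{sc},
\begin{equation}\label{eta}
\eta'+r\eta=z',\qquad r\,g\cdot\eta=r\,z\cdot g+r^2T,\qquad\Lambda\psi T=-2(rT)'-2r\,g\cdot\eta .
\end{equation}
Since $u\eta=-\int_\xi^\infty uz'$, the function $\eta$ decays exponentially at $+\infty$. Let $\chi\ge0$ be smooth, bounded and nondecreasing on $(\xi_0,\infty)$. Then $(\chi r)'\le0$ by Lemma \ref{lem:crest}, and
\begin{equation}\label{etapos}
\int_{\xi_0}^\infty\chi\,\big(|z'|^2-r\,z'\cdot\eta\big)=\int_{\xi_0}^\infty\chi\,z'\cdot\eta'=\int_{\xi_0}^\infty\chi|\eta'|^2-\tfrac12(\chi r)'|\eta|^2\ge0 .
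\end{equation}
With $\chi=1$ this gives $\|\eta'\|_{L^2(\xi_0,\infty)}\le\|z'\|$, and hence $\|r\eta\|_{L^2(\xi_0,\infty)}\le2\|z'\|$.

We measure pointwise errors by
\[
\cP=|z|^2+|Z|^2+\e^{-1}|\theta|^2+|T|+|g|^2+|p|^2 .
\]
A weight $W\ge0$ is called \emph{admissible} if $\sup W+\omega\int W\le C$. By Section \ref{sec:structure}, the weights $(\psi')^2$, $r^2\mathbf 1_{\xi<\xi_0}$ and $(|\psi'|+|r'|)\mathbf 1_{\xi>\xi_0}$ are admissible. If $\xi_0$ is finite, so are $|q-2\kappa|$ and $|\kappa|\mathbf 1_{\xi<\xi_0}$.

\begin{lemma}[reduced identities]\label{lem:red}
There are real functions $\cM,\cG,\cR$, vanishing at $\pm\infty$, such that
\begin{align}
\cM'&=-\omega(T+E_1),\label{M}\\
\cG'&=-\omega\big(3|g|^2-2r\,g\cdot\eta+E_2\big),\label{G}\\
\cR'&=-\omega\big(9|p|^2-3\phi|g|^2+\psi'z\cdot g+E_3\big).\label{R}
\end{align}
With $\hat p=p+\omega g$, they satisfy
\begin{align}
\cM&=T+\tfrac12|z|^2+O(\sqrt\e\,\cP),\label{Mform}\\
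\cR&=\tfrac12|Z+\phi z+\hat p|^2+|z|^2+2\e^{-1}|\theta|^2+9\lambda z\cdot g+\tfrac92|p|^2-\tfrac12|\hat p|^2\label{Rform}\\
&\quad+3\phi|g|^2+2\phi\,z\cdot\hat p-3\psi'z\cdot g+O(\sqrt\e\,\cP).\notag
\end{align}
Let $\cN=\|z'\|^2+\|g\|^2+\|p\|^2+\omega^{-1}\sup(|\cM|+|\cR|)$. Then, for every admissible $W$,
\begin{equation}\label{err}
\int W\cP\lesssim\cN,\qquad\|z'-g\|^2\lesssim\e\cN,\qquad\int|E_j|\lesssim\sqrt\e\,\cN .
\end{equation}
\end{lemma}

\begin{proof}
Call a function \emph{tame} if it is a sum of a bounded number of terms of the following kinds:
\begin{itemize}
\item[(a)] terms bounded by $C(|z'|^2+|\lambda z|^2+|g|^2+|p|^2+(\psi')^2\cP)$;
\item[(b)] $c\,z\cdot p$, $c\,\theta\cdot p$ or $c\,Z\cdot p$, where $c$ is real, $|c|\le C$ and $|c'|\le C|\psi'|$;
\item[(c)] $c(\psi)\Lambda\psi T$, where $c$ is bounded in $C^1$.
\end{itemize}
We use $p=g'$ in (b), and \eqref{eta} in (c). This writes any tame function as $F'+E$, where $|F|\lesssim\cP$ and
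\begin{equation}\label{tame}
|E|\lesssim|z'|^2+|\lambda z|^2+|g|^2+|p|^2+W\cP+|r\eta|^2\mathbf 1_{\xi>\xi_0}
\end{equation}
for an admissible $W$.

Now insert $\rho=e^{-\e\psi}$, $y=-\e\delta\psi'$, $A=1+\frac32\e+O(\e^2)$, $b=-3\e^3h$, $\alpha=z/\rho$ and $\beta=(\theta-z)/(2A)$ into the fluxes. Up to $O(\sqrt\e\,\cP)$, we find
\begin{align*}
-2Q_1&=T+\tfrac12|z|^2,\\
2\e^{-1}Q_3&=\psi T-z\cdot Z-3z\cdot p+\tfrac32|g|^2-(\psi+\tfrac32)|z|^2-2\e^{-1}|\theta|^2,\\
\e^{-2}Q_4&=\tfrac12|Z+\psi z|^2-\tfrac12\psi^2T+9\lambda z\cdot g+\tfrac92|p|^2\\
&\quad+(3\psi+\tfrac92)|g|^2+3\psi\,z\cdot p-3\psi'z\cdot g .
\end{align*}
Put $d=6/s-3\ge c>0$. The same substitution in \eqref{flux} gives, up to $\omega\e$ times tame functions,
\begin{equation}\label{lead}
\begin{aligned}
(-2Q_1)'&=-\omega T,\\
2\e^{-1}(Q_2+AQ_1)'&=-\omega(-3z\cdot p+\Lambda\psi T-d\,\theta\cdot p),\\
2\e^{-1}Q_3'&=-\omega(-3z\cdot p+\Lambda\psi T+d\,\theta\cdot p),\\
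\e^{-2}Q_4'&=-\omega\big(9|p|^2+3\psi\,z\cdot p+3\psi'z\cdot g-\tfrac12\Lambda\psi^2T\big).
\end{aligned}
\end{equation}
To see that the remainders are tame, consider the terms of \eqref{flux} in turn. The first two contain a factor $p$ or $\psi'g$, so they are of kind (a) or (b). In the third, the coefficient of $T$ in the remainder vanishes at $\rho=1$, so it is of kind (c). In the fourth, every term contains $(\psi')^2$, or contains $\psi'$ and one of $g$, $p$, $\lambda z$. It is therefore of kind (a).

Define
\begin{align*}
\cM&=-2Q_1+\omega\e F_1,\\
\cG&=2\e^{-1}Q_3+\omega(-3z\cdot g-2rT+d\,\theta\cdot g+\e F_2),\\
\cR&=\e^{-2}Q_4-2\e^{-1}Q_3+\omega(3\phi\,z\cdot g+g\cdot Z-d\,\theta\cdot g+\e F_3),
\end{align*}
where the $F_j$ remove the exact derivatives in the tame remainders. By \eqref{sc} and \eqref{eta}, the relations \eqref{M}--\eqref{Rform} hold. Each $E_j$ has the form $\e E+O\big(|g|(|\theta'|+|z'-g|)\big)$, with $E$ as in \eqref{tame}.

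From \eqref{Mform} and \eqref{Rform} we obtain
\begin{equation}\label{point}
|z|^2\lesssim|\cR|+|g|^2+|p|^2+\sqrt\e\,\cP,\qquad\cP\lesssim|\cM|+|\cR|+|g|^2+|p|^2 .
\end{equation}
This proves the first bound in \eqref{err}. By \eqref{sc},
\[
\|\lambda z\|^2=\int\lambda z'\cdot p-\lambda z\cdot(\omega p+U_{\psi\psi}g),
\]
so $\|\lambda z\|^2\lesssim\cN$. Thus $\int|E|\lesssim\cN$ in \eqref{tame}.

It remains to show that $\|\theta'\|^2\lesssim\e\cN$. Subtracting the second and third lines of \eqref{lead} and integrating, we get $\int\theta'\cdot g=O(\e\cN)$. Equation \eqref{theta} and the identity $\int\lambda\rho\beta\cdot z'=\int(\rho\beta)'\cdot\lambda z$ give $\int\theta'\cdot z'=O(\e\cN)$. Since $\theta'=z'-g+O(\e)g$, the claim follows.
\end{proof}

The next lemma says that the whole solution is controlled by its dissipation in the oscillatory region. Write $\cD(X)=\int_{-\infty}^X(|g|^2+|p|^2)$.

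\begin{lemma}\label{lem:crude}
If $\e$ is small, then $\cN\lesssim\cD(\xi_0)$.
\end{lemma}

\begin{proof}
Integrate \eqref{R} from $-\infty$, and apply Young's inequality to $\psi'z\cdot g$. By \eqref{point} and $\omega\int(\psi')^2\le C$, we get
\[
\sup_{\xi\le X}|\cR|\le\tfrac12\sup_{\xi\le X}|\cR|+C\omega\big(\cD(X)+\sqrt\e\,\cN\big).
\]
We also have $\cM'+\omega\cM=\omega\big(\frac12|z|^2+O(\sqrt\e\,\cP)-E_1\big)$. Integrating this from $-\infty$ and using \eqref{point} again, we find
\begin{equation}\label{sup}
\sup_{\xi\le X}(|\cM|+|\cR|)\lesssim\omega\big(\cD(X)+\sqrt\e\,\cN\big).
\end{equation}
For $X=\infty$ this gives $\cN\lesssim\|g\|^2+\|p\|^2$. The integral of \eqref{R} over $\R$ shows that $\|p\|^2\lesssim\|g\|\sqrt{\cN}+\sqrt\e\,\cN$. Hence $\cN\lesssim\|g\|^2$.

Finally, integrate \eqref{G}. We use \eqref{etapos} with $\chi=2$ to the right of $\xi_0$, and \eqref{eta} to the left. This yields
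\[
\int_{\xi_0}^\infty|g|^2\lesssim\int_{-\infty}^{\xi_0}\big(|g|^2+r^2\cP\big)+\sqrt\e\,\cN\lesssim\cD(\xi_0)+\sqrt\e\,\cN,
\]
where the last step follows from \eqref{point} and \eqref{sup}.
\end{proof}

\begin{lemma}[energy estimate]\label{lem:low}
If $\e$ is small and $\omega\le3$, no imaginary eigenvalue satisfies $0<|\lambda|\le\tau_0\delta^3$ in the variables of Section \ref{sec:spectral}.
\end{lemma}

\begin{proof}
We shall prove that $\cD(\xi_0)\lesssim\sqrt\e\,\cN$. Lemma \ref{lem:crude} then gives $\cN=0$, so that $\alpha=\beta=0$. We may assume that $\xi_0$ is finite. All integral relations below hold up to $O(\sqrt\e\,\cN)$, by \eqref{err}.

\emph{Step 1: the weighted identity.} With $\kappa$ and $\xi_1$ from Lemma \ref{lem:weight}, put
\[
K=2\kappa\,\mathbf 1_{\xi<\xi_1},\qquad w=\frac13+\omega\int_\xi^\infty K .
\]
The function $K$ is Lipschitz and nonnegative. For $\xi<\xi_1$,
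\begin{equation}\label{Kw}
K'-\omega K=-2\omega r^2,\qquad w-\tfrac13+K=2\big(I(\xi_1)-I\big).
\end{equation}
Integration of $(\cG+w\cR)'$ gives
\begin{equation}\label{master}
\int3|g|^2-2r\,g\cdot\eta+w\big(9|p|^2-3\phi|g|^2+ur\,z\cdot g\big)+K\cR=0 .
\end{equation}
On $(\xi_0,\infty)$ the coefficient of $|g|^2$ is $3-\phi=2-\Lambda\psi+O(\e)$. We apply \eqref{etapos} with $\chi=2-\Lambda\psi$, and then use \eqref{eta}. The integral over that half-line is at least
\[
\int_{\xi_0}^\infty c_*\,z\cdot g-qT,\qquad c_*=\big(\tfrac13u-\Lambda\psi\big)r .
\]
On $(-\infty,\xi_0)$ we have $-2r\,g\cdot\eta=-2r\,z\cdot g-qT$. We remove $T$ on both half-lines by integrating $(2\kappa\cM)'$, which gives
\begin{equation}\label{removeT}
-\int qT=\int\big(\tfrac12q-\kappa\big)|z|^2 .
\end{equation}

\emph{Step 2: the half-line $\xi>\xi_0$.} Here the integrand on the right of \eqref{removeT} is nonnegative, by Lemma \ref{lem:weight}. By \eqref{sc} and \eqref{M}, $z\cdot g=(\cM-T)'+\omega E_1$. Since $c_*(\xi_0)=0$, \eqref{Mform} gives
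\[
\int_{\xi_0}^\infty c_*\,z\cdot g=-\frac12\int_{\xi_0}^\infty c_*'|z|^2 .
\]
The factor $\frac13u-\Lambda\psi=2-\frac23u+O(\e)$ increases with $\xi$ and is at least $-C\e$. So $c_*'\le C\e|r'|$ by Lemma \ref{lem:crest}. This half-line therefore contributes a nonnegative amount.

\emph{Step 3: the half-line $\xi<\xi_0$.} From \eqref{sc},
\[
\lambda z\cdot g=|p|^2-U_{\psi\psi}|g|^2-(\partial_\xi+\omega)(g\cdot p),\qquad|\hat p|^2=|p|^2+\omega(\partial_\xi+\omega)|g|^2 .
\]
As $U_{\psi\psi}=\phi+O(\e)$, formula \eqref{Rform} implies
\begin{multline*}
\cR\ge13|p|^2-6\phi|g|^2+2\phi\,z\cdot\hat p-3\psi'z\cdot g+|z|^2\\
-(\partial_\xi+\omega)\big(9g\cdot p+\tfrac12\omega|g|^2\big)-C\sqrt\e\,\cP .
\end{multline*}
Insert this in \eqref{master} and integrate by parts using \eqref{Kw}. With Steps 1 and 2, we arrive at $\int_{-\infty}^{\xi_0}\mathcal F\lesssim\sqrt\e\,\cN$, where
\begin{align*}
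\mathcal F&=(9w+13K)|p|^2+(3-3w\phi-6K\phi)|g|^2+(r^2+K-\kappa)|z|^2+2K\phi\,z\cdot p\\
&\quad+\big[(wu-2)r+K(2\omega\phi-3\psi')\big]z\cdot g-\mathbf 1_{\xi<\xi_1}\big(18\omega r^2g\cdot p+\omega^2r^2|g|^2\big).
\end{align*}
It remains to check that $\mathcal F\ge\frac1{10}(|g|^2+|p|^2)$.

On $(\xi_1,\xi_0)$ we have $w=\frac13$, $K=0$ and $\kappa<0$. Completing the square in $z$ gives $\mathcal F\ge3|p|^2+e(\psi)|g|^2$, where
\[
e(\psi)=3-\phi-\Big(1-\frac u6\Big)^2=\frac{14}9-\frac79\psi-\frac{\psi^2}{36}\ge\frac34-o(1).
\]

On $(-\infty,\xi_1)$ we use Corollary \ref{cor:tail}, omitting terms $o(1)$. Let $X=\max(\psi,0)\le0.68$ and $Y=|\psi'|$. Then $0<\phi\le1+X$ and $2h\ge X^2+Y^2$. By \eqref{Kw},
\begin{equation}\label{Kbound}
w-\tfrac13+K\le0.09-0.16(X^2+Y^2),\qquad\omega^2K\le0.044 .
\end{equation}
Young's inequality gives
\begin{align*}
18\omega r^2|g||p|+\omega^2r^2|g|^2&\le1.5|p|^2+0.142|g|^2,\\
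2K\phi|z||p|&\le(1.4+13K)|p|^2+0.1K|z|^2 .
\end{align*}
This leaves at least $0.1|p|^2$ and $(r^2+0.4K)|z|^2$. We complete the square separately with $r^2|z|^2$ and with $0.4K|z|^2$, and note that $0<1-wu/2\le1-u/6$. The remaining coefficient of $|g|^2$ is at least
\[
e(X)-0.142-6(1+X)(0.09-0.16X^2-0.16Y^2)-2.5K\big(\tfrac32\psi'-\omega\phi\big)^2 .
\]
By \eqref{Kbound} and $(a+b)^2\le3a^2+\frac32b^2$, the last term is in absolute value at most
\[
16.9(0.09-0.16Y^2)Y^2+0.165(1+X)^2\le0.96Y^2+0.03+0.165(1+X)^2 .
\]
The coefficient of $|g|^2$ is therefore at least
\[
0.67-1.65X+0.76X^2+0.96X^3\ge0.24-0.17X>0.12,
\]
where we used $X^2\ge X-\frac14$ and $X^3\ge\frac34X-\frac14$. This leaves room for the terms $o(1)$, and the proof is complete.
\end{proof}

\subsection{The main theorem}

We return to the variables of \eqref{QHD}.

\begin{theorem}[spectral stability for all $\mu$ and $k$]\label{main}
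Let $\gamma=2$, and let $\mathcal S\subset(0,2)$ be compact. There is $\bar\e>0$, depending only on $\mathcal S$, with the following property. Consider a Lax $2$-shock with speed $s$ and end densities $P^\pm$ such that
\[
\frac{s}{\sqrt{2P^+}}\in\mathcal S,\qquad1<\frac{P^-}{P^+}<1+\bar\e .
\]
Then, for every $\mu>0$ and every $k>0$, system \eqref{QHD} has a profile for this shock, unique up to translation, and the profile is spectrally stable. By reflection, the corresponding statement holds for $1$-shocks.
\end{theorem}

\begin{proof}
Existence and uniqueness were shown in Section \ref{sec:structure}, and $\Omega$ contains no essential spectrum. Choose $\tau_0$ from Lemma \ref{lem:high}. Then choose $\bar\e$ so that Lemmas \ref{lem:visc}, \ref{lem:high} and \ref{lem:low} apply. Neither choice depends on $\nu$. By those lemmas, there is no nonzero imaginary eigenvalue for any $\nu>0$.

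Fix $\e$, $s$ and $\nu_0>0$. Take $\nu_1\ge\nu_0$ with $\nu_1s\ge3\delta$, in normalized variables. By Lemma \ref{lem:annulus}, for $\nu\in[\nu_0,\nu_1]$ all eigenvalues in $\Omega$ lie in the interior of a fixed half-annulus. The Evans function does not vanish on its boundary. By the argument principle, the number of its zeros inside does not depend on $\nu$. This number is zero at $\nu_1$ by Lemma \ref{lem:visc}, and hence also at $\nu_0$.
\end{proof}

\section{Discussion and open problems}

A weak subsonic shock of viscous Gross--Pitaevskii hydrodynamics thus remains spectrally stable as the viscosity decreases to zero with the end states fixed. Along the way its profile changes from a monotone layer into an arbitrarily long wave train. For $\gamma=2$ and weak shocks, this proves the conjecture of \cite{LMZa,LMZb} and answers the question on oscillatory profiles raised in \cite{FPZ}. It also removes, for $\gamma=2$, the restriction $s<\frac32c_s$ of \cite{FPZ}, which was conjectured there to be unnecessary.

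Three questions are not answered here. The first concerns strong shocks. Lemma \ref{lem:flux} holds at every amplitude, but we have determined the sign of the dissipation only for small $\e$, and we have not computed $\bar\e$. The second concerns other pressure laws. Integrability is then lost, and we have no substitute for the higher fluxes. The third is nonlinear stability, and in particular how the size of the basin of attraction depends on $\mu$ as $\mu\to0$.

\end{document}
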